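\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\def\R{\mathbb R}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\F{\mathbb F}
\def\PR{{\rm P}_\R}\def\NPR{{\rm NP}_\R}\def\PHR{{\rm PH}_\R}
\def\FPR{{\rm FP}_\R}\def\CPR{\#{\rm P}_\R}\def\CNP{\#{\rm NP}_\R}
\def\Ck{{\sf C}_k{\sf P}}
\def\Hq{{\sf H}}\def\eps{\varepsilon}\def\mchi{\chi^*}
\def\size{{\rm size}}\def\Crit{{\rm Crit}}\def\Lev{{\rm Lev}}
\def\cW{{\cal W}}\def\cD{{\cal D}}
\newcommand{\ME}[1]{\mbox{\sc Euler}^*_\R(#1)}
\def\OE{\mbox{\sc Euler}_\R(0)}

\title{\Large\bf Counting over the Reals:\\
Euler Characteristic and Quantifier Alternation}
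\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
{\bf Abstract.\quad}
B\"urgisser and Cucker proved that deciding emptiness of a semialgebraic set
and computing its modified Euler characteristic is $\FPR^{\CPR}$-complete.
We extend this classification to sets defined with any fixed number $w$ of
quantifier blocks. For $w=0$ we show that the emptiness test can be dropped
and that the ordinary Euler characteristic is complete as well. For all
$w\ge1$ the modified Euler characteristic is complete in one and the same
class $\FPR^{\CNP}$, whose oracle counts the points in a projection of a real
algebraic set. It follows that the whole real polynomial hierarchy reduces to
counting connected components. This removes the compactness hypothesis from
the real Toda theorem of Basu and Zell. In the Turing model we place all these
problems, and all levels of the real hierarchy, in a single level of the
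counting hierarchy. The best previous bound for $w$ blocks was level $9w+17$.
\end{quote}

\section{Introduction}

Counting classes for the real machines of Blum, Shub, and Smale were
introduced by Meer~\cite{Meer} and developed by B\"urgisser and
Cucker~\cite{BC}. The main theorem of~\cite{BC} over $\R$ states that the
following problem is $\FPR^{\CPR}$-complete: given a union of basic
semialgebraic sets, decide whether it is empty and, if not, compute its
modified Euler characteristic $\mchi$.

This statement has three restrictions. The emptiness test is part of the
problem, the invariant is $\mchi$ rather than the ordinary $\chi$, and the set
must be described without quantifiers. The last is the most serious, since
eliminating even one block of quantifiers may take exponential time. The goal
of this paper is to go beyond these restrictions.
\medskip

\noindent{\bf 1. Counting classes}\qquad
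A function in $\CPR$ counts the points of a set whose membership problem is in
$\PR$. If membership is only required to be in $\NPR$, we obtain a class that
we denote by $\CNP$. Its typical problem is to count the points in a
projection of a real algebraic set. In the classical setting, Toda and
Watanabe~\cite{Toda,TW} showed that a bounded number of quantifier blocks does
not make counting harder. Over the reals we show that every such number of
blocks can be replaced by a single existential block
(Theorem~\ref{th:count}).
\medskip

\noindent{\bf 2. Completeness results}\qquad
Let $\ME w$ be the problem of computing $\mchi$, with no emptiness test, for
sets given by formulas with at most $w$ quantifier blocks. Our main result
(Theorems~\ref{th:qf} and~\ref{th:main}) is that, for Turing reductions,
\[
 \ME w\ \mbox{ is complete in }\
 \begin{cases}\FPR^{\CPR}&\mbox{if }w=0,\\
 \FPR^{\CNP}&\mbox{for every fixed }w\ge1.\end{cases}
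\]
For $w=0$ the same holds for the ordinary Euler characteristic of arbitrary
semialgebraic sets. In~\cite{BC} that invariant is classified only for basic
sets, and only in the Turing model. Our hardness proof answers Problem~1
of~\cite{BC}: an oracle for the Euler characteristic alone decides real
feasibility.
\medskip

\noindent{\bf 3. Toda's theorem}\qquad
Problem~7 of~\cite{BC} asks for a real analogue of Toda's theorem. Basu and
Zell~\cite{BZ} proved one for the \emph{compact} hierarchy, where variables
range over spheres and the matrix defines a closed set. Their oracle class
$\#{\rm P}^\dagger_\R$ returns all Betti numbers of a set decidable in
polynomial time. They left the extension to the full hierarchy open. We prove
(Corollary~\ref{cor:toda})
\[
 \PHR\subseteq\PR^{\CNP}\subseteq\PR^{\#{\rm CC}_\R}
 \subseteq\PR^{\#{\rm P}^\dagger_\R},
\]
where $\#{\rm CC}_\R$ counts the connected components of a set given without
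quantifiers. We do not prove the stronger inclusion
$\PHR\subseteq\PR^{\CPR}$.
\medskip

\noindent{\bf 4. Results in the Turing model}\qquad
Andrews, Garg, and Schost~\cite{AGS} placed the counting of complex solutions
in the counting hierarchy ${\sf CH}=\bigcup_k\Ck$. Recent preprints by
Meiburg~\cite{Mei} and OpenAI~\cite{OAI} do the same for real feasibility.
Meiburg also treats real counting and the Euler characteristic, and places
integer sentences with $w$ quantifier blocks in ${\sf C}_{9w+17}{\sf P}$. We
show that one level $\Ck$, independent of $w$, suffices both for these
sentences and for $\ME w$ on integer inputs (Theorem~\ref{th:bit}). This is
the only result of ours that uses~\cite{Mei}. We do not compute $k$, and claim
no improvement for small $w$.
\medskip

\noindent{\bf 5. Techniques}\qquad
We first turn a formula into a minimax problem on cubes, in the spirit of the
bounded normal forms of Schaefer and \v{S}tefankovi\v{c}~\cite{SS}. Optimality
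conditions of Fritz John type~\cite{John}, together with a Sard argument for
Clarke critical values as in~\cite{BDLS}, then give finite sets of moves that
are defined without alternation. Next we separate the points of such a set by
existential tests with short binary names. From there Toda's method applies.
The isolation of a point by halving is standard; it is used with signs of
derivatives in~\cite{Mei}. Hashing by powers of a field element comes
from~\cite{AGHP}. The passage from counting to $\mchi$ uses the weak feature
size of Chazal and Lieutier~\cite{CL}.
\medskip

\noindent{\bf 6. Organization of the paper}\qquad
Section~\ref{se:prelim} fixes notation and treats infinitesimal parameters.
Section~\ref{se:qf} deals with sets given without quantifiers. Games are
studied in Section~\ref{se:games} and applied to counting in
Section~\ref{se:count}. The completeness of $\ME w$ is proved in
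Section~\ref{se:euler}, and Section~\ref{se:turing} turns to the Turing model.
Section~\ref{se:open} has a summary and open problems.

\section{Preliminaries}\label{se:prelim}

\subsection{Families of semialgebraic sets}

A \emph{family} is a collection $A=(A_u)_{u\in\R^\infty}$ of sets
$A_u\subseteq\R^n$, with $n$ polynomial in $\size(u)$. It is a
\emph{${\cal C}$-family} if $\{(u,x)\mid x\in A_u\}$ lies in the class
${\cal C}$. It is \emph{finite} or \emph{compact} if every $A_u$ is. The input
may be a tuple, as in $A_{u,\eps}$. The class $\CNP$ consists of the functions
$u\mapsto|A_u|\in\mathbb N\cup\{\infty\}$ with $A$ an $\NPR$-family.

All machines are constant-free. This is no loss, as machine constants can be
appended to $u$. A number is \emph{exponential} if it is at most
$2^{{\rm poly}(\size(u))}$. Such bounds are always taken to be computable in
polynomial time from $\size(u)$. For an exponential integer $K$, the power
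$t^K$ is computed in polynomial time by repeated squaring.

We use the following standard facts.
\begin{description}
\item[(F1)] For each input size, a set in $\PHR$ is described by a formula
$Q_1y_1\cdots Q_wy_w\,f(u,y)=0$. Here $w$ is fixed, and $f$ is an integer
polynomial of degree at most four, computable in polynomial time. For $\NPR$
one existential block suffices~\cite{BCSS}. Both classes are closed under
conjunctions of polynomially many instances of a condition.
\item[(F2)] Such a set has a quantifier-free description by exponentially many
integer polynomials of exponential degree and bit-size
(Renegar; see~\cite[Thm.~4.1]{BC}). In particular, a finite $\PHR$-family has
exponential cardinality.
\item[(F3)] The invariant $\mchi$ is additive, equals $\chi$ on compact sets,
and is $-1$ on an open interval. If all fibres of a semialgebraic map $S\to T$
have $\mchi=c$, then $\mchi(S)=c\,\mchi(T)$~\cite[Ch.~4]{vdD}. For a
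semialgebraic $d$-manifold $M$ without boundary, Poincar\'e duality gives
$\chi(M)=(-1)^d\mchi(M)$.
\item[(F4)] A semialgebraic subset of $\R$ is finite or contains an interval.
A semialgebraic map onto an interval has a $C^1$ section over a subinterval.
Semialgebraic maps are piecewise trivial (Hardt's theorem)~\cite{vdD}.
\end{description}

\subsection{Infinitesimals}

As in~\cite{BC2}, $\Hq\eps$ means ``for all sufficiently small $\eps>0$''. A
\emph{$K$-horn} is a set
\[
 \{\eps\in\R^k\mid 0<\eps_1<a,\ 0<\eps_{i+1}\le\eps_i^K\mbox{ for }i<k\},
 \qquad 0<a<1 .
\]
It is connected and has nonempty interior. The next lemma is a form of the
familiar replacement of infinitesimals by high powers.

\begin{lemma}\label{le:horn}
Let $\Phi(u,\eps_1,\dots,\eps_k)$ be a $\PHR$ condition, with $k$ polynomial
in $\size(u)$. There is an exponential $K$ such that, for every $u$, the truth
value of $\Phi(u,\cdot)$ is constant on some $K$-horn. Hence
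\[
 \Hq\eps_1\cdots\Hq\eps_k\,\Phi(u,\eps_1,\dots,\eps_k)\iff
 \Hq\eps\,\Phi(u,\eps,\eps^K,\dots,\eps^{K^{k-1}}),
\]
and this is again a $\PHR$ condition.
\end{lemma}

\begin{proof}
Let $D$ bound the degrees in (F2) and put $K=2D+1$. Fix $u$ and take one of
the resulting polynomials in $\eps$ that is not zero. Among its monomials
choose the one with least exponent of $\eps_k$, then of $\eps_{k-1}$, and so
on. The quotient of any other monomial by this one is
$\eps_j^{d_j}\prod_{i<j}\eps_i^{d_i}$ for some $j$, with $d_j\ge1$ and
$|d_i|\le D$. On a $K$-horn this is at most
$\eps_j^{1-D/(K-1)}\le a^{1/2}$. So the polynomial has constant sign when $a$
is small.
\end{proof}

\subsection{Variation of the Euler characteristic}

For compact $C\subseteq\R^n$, let $C^r$ be its closed $r$-neighbourhood. A
\emph{critical radius} of $C$ is the distance to $C$ from a point $x\notin C$
that lies in the convex hull of its nearest points in $C$. Grove's isotopy
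lemma~\cite{Grove} says that $C^r$ is a deformation retract of $C^{r'}$ if
$0<r<r'$ and $[r,r']$ contains no critical radius. If $C$ is semialgebraic,
then $C$ is a deformation retract of $C^r$ for small $r$.

\begin{definition}
Let $(C_t)_{t\in\R^k}$ be a semialgebraic family of compact sets. The
parameter $t$ is \emph{calm} if there is $r>0$ such that, for all $t'$ in a
neighbourhood of $t$, we have $C_t\subseteq C_{t'}^r$ and
$C_{t'}\subseteq C_t^r$, and $C_{t'}$ has no critical radius $\le3r$.
\end{definition}

For a $\PHR$-family, calmness is a $\PHR$ condition, by Carath\'eodory's
theorem. The following lemma adapts an argument of~\cite{CL}.

\begin{lemma}\label{le:calm}
The function $t\mapsto\chi(C_t)$ is constant near each calm parameter. The
parameters that are not calm form a nowhere dense set.
\end{lemma}

\begin{proof}
In the chain
$C_t\subseteq C_{t'}^r\subseteq C_t^{2r}\subseteq C_{t'}^{3r}$, both
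composites of two consecutive inclusions are homotopy equivalences. So the
middle inclusion is an isomorphism in homology, and $\chi(C_{t'})=\chi(C_t)$.

A compact semialgebraic set $C$ has finitely many critical radii. Otherwise
(F4) gives a $C^1$ path $x(s)=\sum_i\lambda_i(s)y_i(s)$ of convex combinations
of nearest points, with $\|x-y_i\|=s$. Since $y_i(s)$ is nearest to $x(s)$, we
have $\langle x-y_i,y_i'\rangle=0$. Hence $s=\langle x-y_i,x'\rangle$ for each
$i$, and averaging gives $s=0$, a contradiction.

Thus the least critical radius of $C_t$, capped at $1$, is a positive
semialgebraic function of $t$. On a dense open set it is continuous, and the
family is locally trivial with compact fibre, hence Hausdorff continuous. All
points of this set are calm.
\end{proof}

\begin{corollary}\label{cor:horn}
For a compact $\PHR$-family $C_{u,\eps}$, $\eps\in\R^k$, there is an
exponential $K$ such that, for every $u$, $\chi(C_{u,\eps})$ is constant on
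some $K$-horn.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{le:horn} to calmness. By Lemma~\ref{le:calm} the horn
contains a calm point, so all its points are calm. The horn is connected.
\end{proof}

\section{Sets given without quantifiers}\label{se:qf}

We study the following problems. Polynomials are in sparse encoding.
\begin{description}
\item[$\ME w$] Given a formula $Q_1y_1\cdots Q_wy_w\,\psi(x,y)$ with at most
$w$ blocks, where $\psi$ is a Boolean combination of sign conditions on real
polynomials, compute $\mchi$ of the set it defines.
\item[$\OE$] Given such a formula without quantifiers, compute $\chi$ of the
set it defines.
\end{description}

\begin{theorem}\label{th:qf}
The problems $\ME0$ and $\OE$ are $\FPR^{\CPR}$-complete for Turing
reductions. They remain hard on compact real algebraic sets.
\end{theorem}

Both directions rest on the fact that a limit of Euler characteristics can be
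computed from Euler characteristics, without choosing a small parameter.

\begin{lemma}\label{le:limit}
The following can be computed in polynomial time with an oracle for $\chi$ of
compact real algebraic sets:
\begin{description}
\item[(i)] $\mchi(S_u)$, for a $\PR$-family $S_u$;
\item[(ii)] $\lim_{\eps\to0^+}\mchi(S_{u,\eps})$, for a $\PR$-family
$S_{u,\eps}$.
\end{description}
\end{lemma}

\begin{proof}
(i) We follow the pattern of~\cite[Thm.~3.4 and Lemma~7.2]{BC}. Simulate the
machine by a division-free circuit with $r$ sign gates, and introduce a
variable for each gate. A sign gate with input $a$ and output $s$ is described,
with one more variable $z$, by
\[
 s^3=s,\qquad (1-s^2)a=0,\qquad (sa+1-s^2)z^2=1 .
\]
These force $s={\rm sgn}(a)$ and leave exactly two values for $z$. Summing
squares, we get a polynomial of bounded degree in $N$ variables whose zero set
$Z$ maps onto $S_u$ with fibres of size $2^r$. Homogenize it to one degree more
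than necessary, and let $h\ge0$ be the square of the result. The zero set $Y$
of $h$ on the unit sphere $\mathbb S^N$ consists of the equator and two copies
of $Z$. Therefore
\begin{equation}\label{eq:sphere}
 \chi(Y)=\chi(\mathbb S^{N-1})+2^{r+1}\mchi(S_u).
\end{equation}

(ii) Now $h$ depends polynomially on $\eps$, and by~\eqref{eq:sphere} it
suffices to find $\lim\chi(Y_\eps)$. For fixed $\eps$ and small $\eta>0$, the
set $\{y\in\mathbb S^N\mid h(\eps,y)\le\eta\}$ retracts by deformation to
$Y_\eps$. By Corollary~\ref{cor:horn} there is an exponential $K$ such that,
for small $\eps$, this set has Euler characteristic $\chi(Y_\eps)$ whenever
$0<\eta\le\eps^{K-1}$.

Let $c>0$ be a regular value of $\varphi=h/\eps^K+\eps$ on
$(0,\infty)\times\mathbb S^N$. Then $W=\{\varphi\le c\}$ is an $(N+1)$-manifold
with boundary, with interior $\{\varphi<c\}$. Its slice
$W_\eps=\{h\le\eps^K(c-\eps)\}$ satisfies $\chi(W_\eps)=\chi(Y_\eps)$ for
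small $\eps$. For small $\eps_0$, $W$ is trivial over $(0,\eps_0]$, and its
part over $[\eps_0,\infty)$ is compact. Hence
$\mchi(W)=\chi(W)-\chi(W_{\eps_0})$. Since $W$ is homotopy equivalent to its
interior, (F3) yields
\begin{equation}\label{eq:limit}
 \lim_{\eps\to0^+}\chi(Y_\eps)=
 (-1)^{N+1}\mchi(\{\varphi<c\})-\mchi(\{\varphi\le c\}).
\end{equation}
The right side is computable by part (i).

It remains to choose $c$. For each $u$, the number $1+a^2$ is a regular value
for all but finitely many $a$. This is a first order condition with one block
and exponential degree. The partial witness theorem~\cite[Thm.~4.9]{BC}
computes in polynomial time a list of values $a$, a majority of which satisfy
any such generically true condition. Evaluate~\eqref{eq:limit} for each of
them and take the majority.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:qf}]
By~\cite[Thm.~7.1]{BC}, the oracle of Lemma~\ref{le:limit} is in
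$\FPR^{\CPR}$. Part (i) of the lemma gives the membership of $\ME0$.

For $\OE$, let $S\subseteq\R^n$ be the set where the sign vector of
$(h_1,\dots,h_s)$ lies in $\Sigma$. For $0<\eps<\delta$, let $S_{\delta,\eps}$
consist of the $x$ with $\|x\|^2\le1/\delta$ such that, for some
$\sigma\in\Sigma$,
\[
 \sigma_jh_j(x)\ge\delta\ \mbox{ if }\sigma_j\ne0,\qquad
 |h_j(x)|\le\eps\ \mbox{ if }\sigma_j=0 .
\]
Gabrielov and Vorobjov~\cite[Thm.~1.10]{GV} proved that $S$ is homotopy
equivalent to $T=\bigcup_{i=0}^{n+1}S_{\delta_i,\eps_i}$ when
$\eps_0\ll\delta_0\ll\dots\ll\eps_{n+1}\ll\delta_{n+1}\ll1$. (Unrealized sign
vectors contribute nothing, by compactness.) The set $T$ is compact and
decidable in polynomial time. By Corollary~\ref{cor:horn} we may replace the
parameters by powers of a single small $\eps$. Lemma~\ref{le:limit}(ii) then
computes $\chi(S)$.

For hardness we first decide whether a quartic $f$ has a real zero. By
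Lemma~\ref{le:horn} there is an exponential $K$ such that, if it has none,
then for small $\eps$ we have $f^2>\eps^{K-1}$ on
$\{\sum x_i^{10}\le1/\eps\}$. Put $g_\eps=f^2+\eps^K\sum x_i^{10}$, and let
$S_\eps$ be the set of critical points of $g_\eps$ with
$g_\eps\le\eps^{K-1}$. For $\eps>0$ this set is finite, because the partial
derivatives have leading monomials $x_i^9$. If $f$ has no zero, then $S_\eps$
is empty for small $\eps$. If $f$ has a zero, then $S_\eps$ contains a
minimizer of $g_\eps$ for small $\eps$. So $f$ has a zero iff
$\lim\mchi(S_\eps)>0$, and Lemma~\ref{le:limit} decides this.

Thus the oracle decides every problem in $\NPR$. In particular it decides
whether a real algebraic set is infinite~\cite[Thm.~2.6]{BC}. If the set is
finite, its cardinality is $\mchi$. Counting real zeros is
Turing-complete for $\CPR$~\cite[Thm.~3.4]{BC}, which finishes the proof.
\end{proof}

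\section{Games and their critical values}\label{se:games}

\subsection{A normal form}

A \emph{game} consists of an integer polynomial $P(z,y_1,\dots,y_w)$ and of
operators ${\rm opt}_i\in\{\max,\min\}$, with $w$ fixed. The \emph{payoff} $P$
is given by a division-free straight-line program, constructed in time
polynomial in $\size(z)$. The \emph{value} is
\[
 V(z)=\mathop{\rm opt_1}_{y_1\in[-1,1]^{n_1}}\cdots
 \mathop{\rm opt_w}_{y_w\in[-1,1]^{n_w}}P(z,y_1,\dots,y_w).
\]
It is locally Lipschitz, and its graph is in $\PHR$.

\begin{proposition}\label{pro:nf}
For every $S\in\PHR$ there is a game whose value $V(z,\delta)$ satisfies:
\begin{description}
\item[(a)] $z\in S$ iff $V(z,\delta)\ge0$ for some $\delta\in(0,1]$;
\item[(b)] if $V(z,\delta)\ge0$ and $0<\delta'<\delta\le1$, then
$V(z,\delta')\ge0$.
\end{description}
\end{proposition}

\begin{proof}
By (F1), $S$ arises from a set $\{f=0\}$ by a fixed number of projections and
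complements. For $\{f=0\}$ take $V=-f^2$. Now assume $V'$ works for $S'$.

If $S=\{z\mid\exists x\,(z,x)\in S'\}$, put
\[
 V(z,\delta)=\max_{x\in[-1,1]^n}\delta^eV'(z,x/\delta,\delta).
\]
Here $\delta^e$ is the denominator obtained by running the program for the
payoff on pairs (numerator, denominator). So the new payoff has a short
program. Properties (a) and (b) are clear.

Let $S$ be the complement of $S'$. For $z\in S$ we have $V'(z,t)<0$ on
$(0,1]$. By Lemma~\ref{le:horn} there is an exponential $K$ such that then
$-tV'(z,t)\ge t^K$ for all small $t>0$. Put
\[
 V(z,\delta)=\min_{s\in[-1,1]}\big(-tV'(z,t)-t^K\big),\qquad t=\delta s^2 .
\]
For $\delta\ge0$ this is the value of a game in which the inner players have
exchanged roles. Property (b) is clear, and $z\in S$ gives $V(z,\delta)\ge0$
for small $\delta$. Conversely, $V(z,\delta)\ge0$ implies $V'(z,t)<0$ on
$(0,\delta]$. By (a) and (b) for $V'$, this means $z\notin S'$.
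\end{proof}

\subsection{Balanced trees}

Consider a game with parameter $z=(u,t)$, where $t$ is a scalar, and write
$g(t)=V(u,t)$. Let $N=n_1+\dots+n_w$ and $b=N+2$.

\begin{definition}
A \emph{tree} over $t$ consists of points $y_\nu\in[-1,1]^{n_i}$, for
$\nu\in[b]^i$ and $1\le i\le w$, and of weights $\lambda_\ell\ge0$ with sum
$1$, for the leaves $\ell\in[b]^w$. Put
\[
 P_\ell=P(u,t,y_{\ell_1},y_{\ell_1\ell_2},\dots,y_\ell),\qquad
 L=\sum_\ell\lambda_\ell P_\ell .
\]
The tree is \emph{balanced with value $v$} if $P_\ell=v$ for all $\ell$, and
$(1-Y^2)\,\partial L/\partial Y=0$ for every coordinate $Y$ of every $y_\nu$.
Its \emph{slope} is $\sigma=\partial L/\partial t$.
\end{definition}

Since $w$ is fixed, a tree has polynomial size. So the existence of a balanced
tree with given $t,v,\sigma$ is an $\NPR$ condition.

We use two facts about the Clarke gradient $\partial V$ of a locally Lipschitz
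function~\cite[Ch.~2]{Clarke}. First, $\partial V(a)$ is the nonempty convex
hull of the limits of gradients at points tending to $a$. Second, if $V-\psi$
has a local extremum at $a$ and $\psi$ is differentiable at $a$, then
$\nabla\psi(a)\in\partial V(a)$.

\begin{lemma}\label{le:tree}
For every $t$ and every $\sigma\in\partial g(t)$, there is a balanced tree over
$t$ with value $g(t)$ and slope $\sigma$.
\end{lemma}

\begin{proof}
Substitute $Y=\cos\theta$ in each move coordinate. Then
$\partial L/\partial\theta=0$ implies $(1-Y^2)\,\partial L/\partial Y=0$. So it
suffices to prove the following claim. Let $P(a,\theta_1,\dots,\theta_w)$ be
smooth and periodic in its $N$ angles, with $a\in\R^d$ and $d+N<b$. Then for
each $\xi\in\partial V(a)$ there is a tree of angles such that all $P_\ell$
equal $V(a)$, all angular derivatives of $L$ vanish, and $\nabla_aL=\xi$.

We use induction on $w$, the case $w=0$ being trivial. Write
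$V(a)={\rm opt}_\theta V'(a,\theta)$. Suppose $V$ is differentiable at $a$, and
let $\theta$ be optimal. Then $V'-V$ has an extremum at $(a,\theta)$, so
$(\nabla V(a),0)\in\partial V'(a,\theta)$. By induction there is a tree of
depth $w-1$ over $(a,\theta)$ with value $V(a)$, with vanishing angular
derivatives, and with $\nabla_{(a,\theta)}L=(\nabla V(a),0)$.

Angles and weights range over compact sets. Hence the same conclusion holds at
an arbitrary $a$, for some $\theta$, with any limit of gradients in place of
$\nabla V(a)$. By Carath\'eodory's theorem, $\xi$ is a convex combination
$\sum_{j=1}^b\mu_j\xi_j$ of such limits. Attach the $b$ corresponding trees to
a common root, using their angles $\theta$ as the first level, and multiply the
weights of the $j$th tree by $\mu_j$.
\end{proof}

\begin{lemma}\label{le:path}
Fix $u$. Along a $C^1$ path of balanced trees over $t(s)$, with values $v(s)$
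and slopes $\sigma(s)$, we have $v'=\sigma t'$.
\end{lemma}

\begin{proof}
Differentiating $v=L$ gives
$v'=\sigma t'+\sum_Y(\partial L/\partial Y)\,Y'+\sum_\ell P_\ell\lambda_\ell'$.
The last sum is $v\sum\lambda'_\ell=0$. In the first sum, either
$\partial L/\partial Y=0$, or $Y=\pm1$ is extremal and so $Y'=0$.
\end{proof}

Let $\Crit_u$ be the set of values of balanced trees with slope $0$, over all
$t\in\R$. Let $\Lev_u(c)$ be the set of $t$ over which there is a balanced tree
with value $c$ and nonzero slope.

\begin{corollary}\label{cor:lev}
The families $\Crit_u$ and $\Lev_u(c)$ are finite $\NPR$-families. Over a fixed
$t$, balanced trees have finitely many values. If $g(t)=c\notin\Crit_u$, then
$t\in\Lev_u(c)$.
\end{corollary}

\begin{proof}
If one of the three sets were infinite, (F4) would give a path contradicting
Lemma~\ref{le:path}. The last claim follows from Lemma~\ref{le:tree}.
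\end{proof}

\subsection{Small positive numbers}

With real inputs, repeated squaring of $1/2$ need not produce a sufficiently
small number. The next result provides a substitute.

\begin{proposition}\label{pro:small}
Let $A$ be a $\PHR$-family of subsets of $\R$ with $\Hq\eps\,(\eps\in A_u)$ for
all $u$. Then there is a finite $\NPR$-family $E$ of nonempty subsets of $\R$
with $\min E_u\in A_u$ for all $u$.
\end{proposition}

\begin{proof}
Replace $A_u$ by $\{t\in(0,\frac12]\mid(0,t]\subseteq A_u\}$, and let
$V(u,t,\delta)$ be given by Proposition~\ref{pro:nf}. By Lemma~\ref{le:horn}
there is an exponential $K$ such that the game value $g(t)=-V(u,t,t^K)$ is
$\le0$ for all small $t>0$. If $t\in(0,1]$ and $g(t)\le0$, then $t\in A_u$.
Let $a$ be the largest such $t$. Then $(0,a]\subseteq A_u$, $g(a)=0$, and $g>0$
on $(a,1]$.

The pairs $(t,v)$ realized by balanced trees for $g$ form a set with finite
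vertical fibres. By (F2) it lies in the zero set of a nonzero real polynomial
$R(t,v)$ of degree at most an exponential $D$. Put $M=D+1$ and
\[
 Z=\{1\}\cup\{t\in(0,1)\mid\mbox{some balanced tree over $t$ has $v\ne0$ and
 $t\sigma=Mv$}\}.
\]
This $\NPR$-family is finite. Otherwise (F4) and Lemma~\ref{le:path} give a
path with $tv'=Mv$, so $v=ct^M$ with $c\ne0$. But $R(t,ct^M)$ is not the zero
polynomial, since $M>D$.

Let $q=2M^2$ and $J=M^4+1$. We claim that $\min Z\le q^Ja$. Then $E_u=q^{-J}Z$
is as required. We may assume $q^Ja<1$. Consider $\varphi=g/t^M$ on
$[a,q^Ja]$.

If $\varphi$ is not nondecreasing, it has a positive local maximum at an
interior point $t$. Then $Mg(t)/t\in\partial g(t)$, so $t\in Z$ by
Lemma~\ref{le:tree}, and the claim holds.

Suppose that $\varphi$ is nondecreasing. The polynomial $R$ has at most $M^2$
terms and vanishes at $(t_i,g(t_i))$, where $t_i=q^ia$ and $1\le i\le J$. At
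each of these points, the ratio of the two largest terms in absolute value lies
in $[1,M^2]$. Two indices $i<j$ share the same ordered pair of terms. Put
$\tau=t_j/t_i\ge q$ and $\gamma=g(t_j)/g(t_i)\ge\tau^M$. Then
$M^{-2}\le\tau^\alpha\gamma^\beta\le M^2$ for integers
$(\alpha,\beta)\ne(0,0)$ with $|\alpha|\le D$. Changing signs, assume
$\beta>0$, or $\beta=0<\alpha$. Then $\tau^\alpha\gamma^\beta\ge\tau>M^2$, a
contradiction.
\end{proof}

\section{Counting in the polynomial hierarchy}\label{se:count}

\begin{theorem}\label{th:count}
For every $\PHR$-family $F$, the function $u\mapsto|F_u|$ is in
$\FPR^{\CNP}$. It is computed by a polynomial time Turing machine that passes
$u$ unchanged to its oracle and asks only for cardinalities of finite
$\NPR$-families.
\end{theorem}

We first treat quantifiers that range over finite $\NPR$-families
(Proposition~\ref{pro:finite}). We then reduce real quantifiers to this case by
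means of games.

\subsection{Weighted counts}

Let $\cW$ be the class of functions $G(u)=\sum_{y\in Y_u}g(u,y)$, where $Y$ is
a finite $\NPR$-family and $g$ is an integer, computed in binary in
$\FPR^{\NPR}$. This class is closed under sums, differences, and summation over
finite $\NPR$-families. Taking Cartesian products shows that it is closed under
products $\prod_{j=1}^mG(u,j)$ with $m$ polynomial.

Each $G\in\cW$ is a signed sum of four cardinalities of finite
$\NPR$-families. To see this, clock the machine for $g$ and let it ask a fixed
number of queries. Consider the triples $(y,a,k)$ such that $y\in Y_u$, the
machine with answer string $a$ outputs an integer larger than the natural
number $k$, and every query answered ``yes'' is a positive instance. From their
number subtract the number of those triples in which, moreover, some query
answered ``no'' is a positive instance. What remains is $\sum_y\max(g,0)$. The
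negative part is handled in the same way.

Let $\cD$ be the class of integer functions of $u$ computed by a polynomial
time Turing machine that receives $\size(u)$ in unary and may ask for values
$G(u,b)$, with $G\in\cW$ fixed and $b$ a bit string.

\begin{lemma}\label{le:param}
Let $h(u,\eps)$ be in $\cD$ and let $A$ be a $\PHR$-family of subsets of $\R$.
There is $h'\in\cD$ such that, whenever $\Hq\eps\,(\eps\in A_u)$, we have
$h'(u)=h(u,\eps)$ for some $\eps\in A_u$.
\end{lemma}

\begin{proof}
Replace $A_u$ by $\R$ when the hypothesis fails, and take $E$ from
Proposition~\ref{pro:small}. Replace each query $G(u,\eps,b)$ by
$\sum_{\eps\in E_u}[\eps=\min E_u]\,G(u,\eps,b)$. One $\NPR$ query decides
whether an element of $E_u$ is its minimum, so this is in $\cW$.
\end{proof}

\subsection{Separating the points of a finite set}

Let $U$ be a finite $\NPR$-family of subsets of $\R$, and let $\Lambda_u$ be
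the set of positive differences of elements of $U_u$. Given $D$, call
$\lambda\in\Lambda_u^r$ \emph{independent} if there is no $e\in\Z^r-\{0\}$ with
$|e_i|\le D$ and $2^{-D}\le\prod_i\lambda_i^{e_i}\le2^D$. The empty tuple is
independent, and one $\NPR$ query tests independence. A \emph{base} is an
independent tuple of maximal length.

\begin{lemma}\label{le:tests}
For a suitable exponential $D$, bases have length at most $\size(u)$. There are
$\NPR$ conditions $T_\alpha(u,\lambda,y)$, indexed uniformly by bit strings
$\alpha$ of polynomial length, with the following property: for every base
$\lambda$, any two points of $U_u$ are distinguished by some $T_\alpha$.
\end{lemma}

\begin{proof}
Let $p=\size(u)$. The set $\bigcup_{u\in\R^p}\Lambda_u^{p+1}\subseteq\R^{p+1}$
has dimension at most $p$. By (F2), each of its points is a zero of a nonzero
integer polynomial of exponential degree and bit-size. Comparing the two
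largest terms at that point shows that it is not independent, for an
exponential $D$. This proves the first claim.

Let $B$ be an exponential bound on $|U_u|$. An index is a tuple of integers
$\alpha=(e_0,\dots,e_r,j,k)$ with $1\le e_0\le D$, $|e_i|\le D$, $|j|\le D$,
and $0\le k\le3B$. Put
\[
 s=2^j\Big(\prod_{i=1}^r\lambda_i^{e_i}\Big)^{-1/e_0},\qquad
 T_\alpha(y):\quad U_u\cap[\,y+ks,\ y+(k+1)s)\ne\emptyset .
\]
This is an $\NPR$ condition, since $s$ can be guessed and checked by repeated
squaring.

Let $y<y'$ be in $U_u$ and $d=y'-y$. The tuple $\lambda$ is independent but
$(d,\lambda)$ is not. So there are $e_0\ge1$ and $e_1,\dots,e_r$ with
$2^{-D}\le d^{e_0}\prod\lambda_i^{e_i}\le2^D$. We can therefore choose $j$ with
$s\le d<2s$.

Suppose that, for this $s$, the tests agree on $y$ and $y'$ for all $k\le3B$.
Put $z_0=y$. Let $i<B$, and let $z_i\in U_u$ satisfy $0\le z_i-y\le3is$. Then
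$z_i-y$ lies in a window $[ks,(k+1)s)$ with $k\le3B$. So there is
$z_{i+1}\in U_u$ with $z_{i+1}-y'$ in the same window. It follows that
$z_{i+1}-z_i\in(d-s,d+s)\subseteq(0,3s)$. We obtain $B+1$ points
$z_0<\dots<z_B$ in $U_u$, a contradiction.
\end{proof}

\subsection{Quantifiers over finite sets}

\begin{proposition}\label{pro:finite}
Let $X,Y_1,\dots,Y_w$ be finite $\NPR$-families, where $X$ has input $u$ and
$Y_i$ has input $(u,x,y_1,\dots,y_{i-1})$. Let $\Pi\in\PR$. Then the number of
$x\in X_u$ satisfying
\[
 Q_1y_1\in Y_1\ \cdots\ Q_wy_w\in Y_w\ \ \Pi(u,x,y_1,\dots,y_w)
\]
is a function in $\cD$.
\end{proposition}

\begin{proof}
A \emph{position} is a tuple $\pi=(x,y_1,\dots,y_i)$, $0\le i\le w$, with each
entry in its set. Let $B$ be an exponential bound on the number of positions,
and let $U_u$ be the set of all their coordinates. Apply Lemma~\ref{le:tests}
to $U$ and fix a base $\lambda$ for the moment.

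A \emph{selector} is a list of at most $\log_2B$ conditions, each prescribing
the result of a test $T_\alpha$ on one coordinate of a vector $y$. Every
nonempty set of moves from a position has exactly one element satisfying a
suitable selector. Indeed, as long as two elements remain, choose a test that
splits the set and keep the smaller part. Encode selectors by integers
$0\le C<2^\ell$, with $\ell$ polynomial. Let $C(y)=1$ if $C$ encodes a selector
that $y$ satisfies, and $C(y)=0$ otherwise.

Take $m=2\cdot3^j$ of polynomial size with $2^m>4B^22^\ell$, and represent
$\F_{2^m}$ as $\F_2[T]/(T^m+T^{m/2}+1)$. Let $\beta_1,\dots,\beta_m$ be the
coordinate functions, with values in $\{0,1\}\subseteq\Z$. For
$\xi\in\F_{2^m}$ we define integers $G_i(\pi)$. Put $G_w=[\Pi]$. If
$Q_i=\exists$, put
\[
 G_{i-1}(\pi)=1-\prod_{j=1}^m\Big(1-\sum_{C}\sum_{y\in Y_i}
 \beta_j(\xi^C)\,C(y)\,G_i(\pi,y)\Big).
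\]
If $Q_i=\forall$, use the same formula with $1-G_i$ and $1-G_{i-1}$ in place of
$G_i$ and $G_{i-1}$. As $w$ is fixed, $G_0$ is in $\cW$ as a function of
$(u,\lambda,\xi,x)$.

At a position $\pi$ where a move remains, let $n_C$ be the number of moves $y$
with $C(y)=1$ that win for the player to move. The polynomial
$R_\pi=\sum_Cn_CT^C\in\F_2[T]$ is nonzero iff this player has a winning move.
Call $\xi$ \emph{good} if it is not a root of any nonzero $R_\pi$. The
proportion of $\xi$ that are not good is below $1/(4B)$. For good $\xi$,
downward induction shows that $G_i(\pi)$ is congruent modulo $2$ to the truth
value at $\pi$. In the induction step, the $j$th double sum is congruent to
$\beta_j(R_\pi(\xi))$.

The algorithm is as follows. The number of independent $r$-tuples is in $\cW$,
so we can find the length of the bases and their number $\nu\ge1$. Choose $L$
with $2^L>\nu2^mB$ and put $A(t)=1-(1-t^L)^L$. Modulo $2^L$, $A(t)$ is $0$ for
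even $t$ and $1$ for odd $t$. Ask for
\[
 \sum_{\lambda\ {\rm base}}\ \sum_{\xi\in\F_{2^m}}\ \sum_{x\in X_u}A(G_0(x)),
\]
which is in $\cW$. Its remainder modulo $2^L$ is
$\sum_{\lambda,\xi}c_{\lambda,\xi}$, where $c_{\lambda,\xi}\in[0,B]$ is the
number of $x$ with $G_0(x)$ odd. When $\xi$ is good for $\lambda$,
$c_{\lambda,\xi}$ is the desired count. So dividing the remainder by $\nu2^m$
gives this count with error below $1/4$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:count}}

\begin{lemma}\label{le:sub}
If the $\PHR$-family $F$ is contained in a finite $\NPR$-family $X$, then
$u\mapsto|F_u|$ is in $\cD$.
\end{lemma}

\begin{proof}
Let $V(u,x,\delta)$ be the value of a game for $F$, as in
Proposition~\ref{pro:nf}, with payoff $P$. Let the players choose the $N$ move
coordinates one at a time. At any stage, the value of the remaining game is a
function $g(t)$ of the next coordinate. Corollary~\ref{cor:lev} applies to $g$,
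with the earlier coordinates as part of the input. Let $B$ be an exponential
bound on the cardinalities of all the resulting sets $\Crit$.

Put $M=4N(B+1)$. For a real parameter $\rho$, let $c_i=-i\rho/M$ for
$0\le i\le M$. Restrict each coordinate to the set
\[
 \{1\}\cup\Big([-1,1]\cap\bigcup_{i=0}^M\Lev(c_i)\Big).
\]
The admissible moves for each block then form a finite $\NPR$-family. Let
$h(u,\delta,\rho)$ be the number of $x\in X_u$ for which the maximizer can
force $P\ge-\rho/2$ in the restricted game. By Proposition~\ref{pro:finite},
$h\in\cD$.

Let $\rho>0$. We claim that $x$ is counted if $V(u,x,\delta)\ge0$, and is not
counted if $V(u,x,\delta)\le-\rho$. Suppose the maximizer is to choose a
coordinate and the unrestricted value is at least $c_i$. One of the levels
$c_{i+1},\dots,c_{i+B+1}$, say $c$, is not in $\Crit$. If $g(1)\ge c$, the
maximizer plays $1$. Otherwise $g(t)=c$ for some $t\in[-1,1]$, by continuity,
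and this $t$ lies in $\Lev(c)$. Moves of the minimizer never lower the
unrestricted value. Starting from a value $\ge0$, the maximizer thus secures
$P\ge c_{N(B+1)}=-\rho/4$. Symmetrically, starting from a value $\le-\rho$, the
minimizer secures $P\le-3\rho/4$. This proves the claim.

Apply Lemma~\ref{le:param} to $\rho$, with the condition that $\rho>0$ and no
$x\in X_u$ has $-\rho<V(u,x,\delta)<0$. This shows that
$|\{x\in X_u\mid V(u,x,\delta)\ge0\}|$ is in $\cD$. Apply it again to $\delta$,
with the condition that $0<\delta\le1$ and $V(u,x,\delta)\ge0$ for all
$x\in F_u$. Both are $\PHR$ conditions, and they hold for all small positive
values because $X_u$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:count}]
Lemma~\ref{le:sub} with $X_u=\{0\}$ decides any $\PHR$ condition. Finiteness of
$F_u$ is such a condition: no coordinate projection contains an interval. We
may therefore replace infinite sets $F_u$ by $\emptyset$ and assume that $F$ is
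finite.

Let $F_u\subseteq\R^n$, and let $\Gamma_u\subseteq\R$ be the set of all
coordinates of its points. Let $g(t)=V(u,t,\delta)$ be given by
Proposition~\ref{pro:nf} for $\Gamma$. Put
$X_{u,\delta,\eta}=\Lev_{u,\delta}(-\eta)^n$. To each point of $F_u$ assign the
lexicographically first among its nearest points in $X_{u,\delta,\eta}$, if
that set is nonempty. Let $F'_{u,\delta,\eta}$ be the set of assigned points.
It is a $\PHR$-family contained in $X$, so $|F'|\in\cD$ by Lemma~\ref{le:sub}.

For small $\delta$ we have $\Gamma_u=\{g\ge0\}$. Fix such a $\delta$. Then $g$
is negative on a punctured neighbourhood of each point of $\Gamma_u$. So, as
$\eta\to0^+$, it takes the value $-\eta$ arbitrarily close to each of these
points. Also $-\eta\notin\Crit_{u,\delta}$ for small $\eta$. By
Corollary~\ref{cor:lev}, the assignment is defined and injective for small
$\eta$, and then $|F'_{u,\delta,\eta}|=|F_u|$.

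Being defined and injective is a $\PHR$ condition on $\eta$, and
$\Gamma_u=\{g\ge0\}$ is one on $\delta$. Applying Lemma~\ref{le:param} to
$\eta$ and then to $\delta$ gives $|F_u|\in\cD$.
\end{proof}

\begin{corollary}\label{cor:toda}
We have $\PHR\subseteq\PR^{\CNP}\subseteq\PR^{\#{\rm CC}_\R}
\subseteq\PR^{\#{\rm P}^\dagger_\R}$.
\end{corollary}

\begin{proof}
The first inclusion is a special case of Theorem~\ref{th:count}. For the
second, the same theorem shows that it suffices to count a finite set
$A=\{x\mid\exists y\,f(x,y)=0\}$. We use a variant of the fibred join
of~\cite{BZ}:
\[
 J=\{(x,y,y',t)\mid0\le t\le1,\ (t=1\vee f(x,y)=0),\ (t=0\vee f(x,y')=0)\}.
\]
The fibre of $J$ over $x\notin A$ is empty. Over $x\in A$ it is path connected.
Indeed, $y$ moves freely at $t=1$, $y'$ moves freely at $t=0$, and $t$ moves
freely when both are zeros of $f(x,\cdot)$. Since $A$ is finite, $J$ has
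exactly $|A|$ components. The last inclusion holds because the number of
components is the Betti number $b_0$.
\end{proof}

\section{Complexity of the Euler characteristic of quantified sets}
\label{se:euler}

\begin{theorem}\label{th:main}
For every fixed $w\ge1$, the problem $\ME w$ is $\FPR^{\CNP}$-complete for
Turing reductions.
\end{theorem}

For the upper bound we express $\mchi$ by compact sets, and then by
cardinalities of finite sets. The point is to do both with a bounded number of
quantifier alternations.

\begin{lemma}\label{le:chain}
Let $S$ be a $\PHR$-family of subsets of $I=[-1,1]^n$. There is a compact
$\PHR$-family $C_{u,j}\subseteq I$ with
$\mchi(S_u)=\sum_{j=0}^n(-1)^j\chi(C_{u,j})$.
\end{lemma}

\begin{proof}
We omit $u$. Let $A^j=S$ for even $j$ and $A^j=I-S$ for odd $j$. Put
\[
 C_{-1}=I,\qquad S_j=C_{j-1}\cap A^j,\qquad C_j=\overline{S_j}.
\]
Then $S_0=S$ and $S_{j+1}=\overline{S_j}-S_j$. The dimension drops at each
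step, so $S_{n+1}=\emptyset$. The formula follows by additivity.

It remains to show that $x\in C_j$ is a $\PHR$ condition, uniformly in $j$. By
Proposition~\ref{pro:nf}, each $A^j$ is the union of a compact $\PHR$-family
$A^j_\delta$ that increases as $\delta$ decreases. A compact set $E$ meets
$C_j$ iff every $E^r$, $r>0$, meets $S_j$. Thus
\[
 E\cap C_j\ne\emptyset\iff
 \Hq r\,\Hq\delta\ \ (E^r\cap A^j_\delta)\cap C_{j-1}\ne\emptyset .
\]
The set $E^r\cap A^j_\delta$ is again compact, so we can iterate, starting from
$E=\{x\}$. With $x_{j+1}=x$, we find that $x\in C_j$ iff
\[
 \Hq r_j\,\Hq\delta_j\cdots\Hq r_0\,\Hq\delta_0\ \exists x_j,\dots,x_0\
 \bigwedge_{i=0}^j\big(x_i\in A^i_{\delta_i}\wedge\|x_i-x_{i+1}\|\le r_i\big).
\]
By Lemma~\ref{le:horn} this is a $\PHR$ condition.
\end{proof}

\begin{lemma}\label{le:fubini}
For a compact $\PHR$-family $C$ of subsets of $[-1,1]^n$, there are finite
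$\PHR$-families $F^+,F^-$ with $\chi(C_u)=|F_u^+|-|F_u^-|$.
\end{lemma}

\begin{proof}
Omit $u$ and fix a prefix $\tau=(t_1,\dots,t_{i-1})$. Consider the slices
$C_{\tau,t}$ of $C$ obtained by fixing the first $i$ coordinates. Let
$B(\tau)$ consist of $\pm1$ and the values $t$ that are not calm for this
one-parameter family. By Lemma~\ref{le:calm} it is a finite subset of
$[-1,1]$. Let $M(\tau)$ be the set of midpoints of consecutive elements of
$B(\tau)$. Both are $\PHR$-families. Between consecutive elements of $B(\tau)$
the function $\chi(C_{\tau,t})$ is constant, so (F3) gives
\[
 \chi(C_\tau)=\sum_{t\in B(\tau)}\chi(C_{\tau,t})
 -\sum_{t\in M(\tau)}\chi(C_{\tau,t}).
\]
Iterate this over the $n$ coordinates. Then $\chi(C)$ is a signed count of the
points $t\in C$ with
$t_i\in B(t_1,\dots,t_{i-1})\cup M(t_1,\dots,t_{i-1})$ for all $i$. The sign is
the parity of the number of midpoints. After guessing which coordinates are
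midpoints, these conditions form a conjunction of polynomially many instances
of fixed $\PHR$ conditions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The sets described by the instances of $\ME w$ form a $\PHR$-family. Applying
$x\mapsto x/(1+|x|)$ in each coordinate, we may assume that they lie in
$[-1,1]^n$. By Lemmas~\ref{le:chain} and~\ref{le:fubini}, $\mchi$ is a signed
sum of polynomially many cardinalities of finite $\PHR$-families.
Theorem~\ref{th:count} gives the membership.

For hardness, Theorem~\ref{th:count} reduces every function in $\CNP$ to
counting finite sets of the form $\{x\mid\exists y\,f(x,y)=0\}$. Each of these
is an instance of $\ME1$, and its cardinality equals its $\mchi$.
\end{proof}

\section{Results in the Turing model}\label{se:turing}

Put ${\sf C}_0{\sf P}={\sf P}$ and ${\sf C}_{k+1}{\sf P}={\sf PP}^{\Ck}$. Let
$\Sigma_w\R$ be the class of languages reducible to the truth of real sentences
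with integer coefficients and $w$ quantifier blocks, the first existential.

\begin{theorem}\label{th:bit}
There is an absolute constant $k$ such that, for every $w$, we have
$\Sigma_w\R\subseteq\Ck$, and $\ME w$ restricted to integer inputs is in
${\sf FP}^{\Ck}$.
\end{theorem}

On integer inputs, the algorithms of Theorems~\ref{th:count}
and~\ref{th:main} are polynomial time Turing reductions to the following
problem, which does not depend on $w$.
\begin{description}
\item[$\#\mbox{\sc Proj}^0$] Given integer quadratic equations whose real
solution set has a finite projection $A$ on the first $n$ coordinates, compute
$|A|$.
\end{description}
So it suffices to solve this one problem in a fixed level of $\sf CH$.

Call an exponentially long array of integers of exponential bit-size
\emph{accessible} if its signs and bits can be computed in a fixed level of
$\sf CH$. We take three facts from~\cite[\S2]{Mei}.
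\begin{description}
\item[(M1)] Coefficients of polynomials given by straight-line programs are
accessible. Accessibility of univariate polynomials is preserved by a fixed
number of rounds of exponential sums and products, derivatives, and
substitutions, as long as degrees and bit-sizes stay exponential.
\item[(M2)] Let $g_1,\dots,g_N,\ell\in\Z[x_1,\dots,x_N]$ be given by
straight-line programs, with $\deg g_i\le3$. Then the characteristic polynomial
of multiplication by $\ell$ on $\Q[x]/(x_i^5-g_i:i\le N)$ is accessible. It has
degree $5^N$, and its roots are the values of $\ell$ at the complex solutions.
\item[(M3)] Let $b\ne0,e,v$ be accessible polynomials such that every real root
of $b$ with $e=0$ and $v>0$ is simple. The existence of such a root is
decidable in a fixed level of $\sf CH$.
\end{description}

\begin{lemma}\label{le:uni}
Let $q\ne0$ and $h_1,\dots,h_m$ be accessible polynomials, with $m\ge1$
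polynomial. Whether $q$ has a real root at which all $h_i$ are positive is
decidable in a fixed level of $\sf CH$.
\end{lemma}

\begin{proof}
Cauchy's bound for ${\rm Res}_X(q,Y-h_i)$ shows that the nonzero values of
$|h_i|$ at roots of $q$ lie in $[2^{-E},2^E]$, with $E$ exponential. Guess
integers $e_i$ with $|e_i|\le E$, and put
\[
 v=m+1-\sum_{i=1}^m(2^{1-e_i}h_i-3)^{2m}.
\]
If $2^{e_i}\le h_i\le2^{e_i+1}$ for all $i$, then $v>0$. If some $h_i\le0$,
then $v<0$. Clear denominators. As in~\cite{Mei}, guess the multiplicity $j$ of
the root and apply (M3) to $q^{(j-1)}$, $\sum_{i<j}(q^{(i)})^2$, and
$v\cdot(q^{(j)})^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bit}]
We solve $\#\mbox{\sc Proj}^0$. By (F2), on binary inputs, a $\PHR$ condition
that holds for all large $t$ holds for $t=2^{2^p}$, with $p$ a suitable
polynomial. We choose a fixed number of such \emph{large} constants in
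succession. Each has a short straight-line program.

First we reduce to a univariate problem, using the perturbation of~\cite{Mei}.
Let $f_i$ be the equations. Add a variable and put
$F=\sum f_i^2+(\|x\|^2-R^2)^2$. For large $R$, the compact zero set $Z$ of $F$
still projects onto $A$. Let $N$ be the number of variables and $D=5^N$. For
large $T_0$, the form $\pi=\sum_{i\le n}T_0^ix_i$ is injective on $A$. We
identify $A$ with $\pi(Z)\subseteq\R$.

The set $\{\langle x,\nabla F\rangle\le0\}$ is compact and contains $Z$. Choose
a large $R'$ with $|\pi|<R'-1$ on it. Choose a large $1/\rho$ so that distinct
points of $A$ are more than $15D^3\rho$ apart. Choose a large $\Delta$ with
$\Delta\gamma>3R'$ for each nonzero critical value $\gamma$ of $F$. Consider
the system
\begin{equation}\label{eq:sys}
 x_i^5+M\,\partial_iF(x)=0,\qquad 1\le i\le N .
\end{equation}
Its real solutions lie in the compact set above, and accumulate at critical
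points of $F$ as $M\to\infty$. For $a\in A$, the set $Z\cap\pi^{-1}(a)$ is open
and closed in $Z$. So it is approached by local minimizers of
$F+\sum x_i^6/(6M)$, and these solve~\eqref{eq:sys}. Hence, for large $M$, the
value of $\pi+\Delta F$ at each real solution is either within $\rho/2$ of $A$
or larger than $R'+1$. Moreover, each $a\in A$ is within $\rho/2$ of such a
value.

For large $T$, the function $\ell=\pi+\Delta F+\sum_iT^{-i}x_i$ separates the
complex solutions of~\eqref{eq:sys}, and differs from $\pi+\Delta F$ by less
than $\rho/2$ on the real ones. Thus $\ell$ is real only at real solutions.
After clearing denominators, (M2) gives an accessible polynomial $q$ of degree
$D$. Its real roots in $(-R',R')$ form exactly $|A|$ clusters, one within
$\rho$ of each $a\in A$. In particular $|A|\le D$.

Next we name the clusters. Let $s=3\kappa\rho$ with $1\le\kappa\le4D^3$. The
polynomials $q^{(j)}$, $0\le j<D$, have at most $D^2$ real roots in all. So for
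at least three quarters of the $\kappa$, none of these roots lies in an
interval $[a-s-\rho,a-s+\rho]$ with $a\in A$. For such $\kappa$, the vector
$({\rm sgn}\,q^{(j)}(\alpha-s))_{j<D}$ has no zero entry and depends only on
the cluster of the root $\alpha$. It also determines the cluster. Indeed, if
$\alpha<\alpha'$ lie in different clusters, then $\alpha-s<\alpha<\alpha'-s$.
By Thom's lemma, the points with a given sign vector form an interval, which
here cannot contain the root $\alpha$.

Take $m=2\cdot3^j$ of polynomial size with $2^m\ge8D^3$, and let $\beta_i$ be
the coordinate functions of $\F_{2^m}$ as before. For $\xi\in\F_{2^m}$ put
\[
 h_i(X)=\prod_{j<D,\ \beta_i(\xi^j)=1}q^{(j)}(X-s),\qquad1\le i\le m .
\]
Up to positive factors these are accessible, by (M1). The signs of the $h_i$ at
$\alpha$ encode the sum of the $\xi^j$ over those $j$ with
$q^{(j)}(\alpha-s)<0$. Two clusters give the same sum for fewer than $D$ values
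of $\xi$. Therefore, for more than half of the pairs $(\kappa,\xi)$, the number
$|A|$ equals the number of $\sigma\in\{\pm1\}^m$ for which
\[
 q=0,\qquad R'^2-X^2>0,\qquad\sigma_ih_i>0\quad(1\le i\le m)
\]
has a real solution. Lemma~\ref{le:uni} decides each such system. Counting the
$\sigma$ and taking the majority over $(\kappa,\xi)$ cost a fixed number of
further levels.
\end{proof}

\section{Summary and open problems}\label{se:open}

Over the reals, the complexity of the modified Euler characteristic depends at
most on whether quantifiers are present, and not on the fixed number of their
alternations. In the Turing model, one level of the counting hierarchy contains
all the resulting problems. Three questions remain.

\begin{problem}
Is $\CNP\subseteq\FPR^{\CPR}$? By Theorem~\ref{th:main} this is equivalent to
the membership of $\ME1$ in $\FPR^{\CPR}$. It would give
$\PHR\subseteq\PR^{\CPR}$.
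\end{problem}

\begin{problem}
Does Theorem~\ref{th:main} hold for the ordinary Euler characteristic? Does it
have an analogue over $\mathbb C$, for instance for the geometric degree? The
tests of Lemma~\ref{le:tests} rely on the order of $\R$.
\end{problem}

\begin{problem}
What is the least $k$ for which Theorem~\ref{th:bit} holds?
\end{problem}

\end{document}
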